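\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\der}{\mathrm d}
\newcommand{\hol}{\mathcal H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Tensor fields on surfaces without conjugate points]{The transport equation for tensor fields on closed surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian surface without conjugate points, a symmetric tensor field of any order which is the derivative of a smooth function along the geodesic flow is a potential field. For orders $m\geq2$ this was known on Anosov surfaces, in non-positive curvature, and for $m\leq3$ on surfaces without focal points. In genus at least two we also prove a stability estimate with any H\"older exponent below one. The proof is an induction on the angular Fourier degree. In place of hyperbolicity it uses almost invariant distributions built from closed geodesics and a quantitative form of transitivity: any two unit vectors are joined, up to an angle $\epsilon$, by a geodesic of length $O(\epsilon^{-2})$.
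\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a symmetric tensor field on a closed Riemannian surface $(M,g)$. Suppose that its integral over every geodesic segment is the difference of the values of a smooth function $u$ at the final and initial velocities. Must $f$ be a symmetrized covariant derivative? The hypothesis is the transport equation $Xu=f$ on the unit sphere bundle, where $X$ generates the geodesic flow. The question is the transport form of the tensor tomography problem, see \cite[Section 2]{GLP}. It arises in spectral rigidity and in the linearization of the conjugacy problem for geodesic flows.

Guillemin and Kazhdan \cite{GK} gave a positive answer in negative curvature. Their theorem was extended to all surfaces with Anosov geodesic flow in \cite{DS,PSU14,Gu}. Anosov metrics have no conjugate points, and the absence of conjugate points is the condition under which the basic energy identity of the subject has a sign. For tensors of order $m\leq1$ this sign is enough. For $m\geq2$ the known proofs need either uniform hyperbolicity or a further restriction on the curvature. To our knowledge the case of a general surface without conjugate points has been open for every $m\geq 2$. We settle it for all $m$.

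\subsection{The main theorem}

Surfaces are connected, metrics are smooth, and functions and tensor fields may be complex valued. We identify a symmetric $m$-tensor field $f$ with the function $f_x(v,\dots,v)$ on the unit sphere bundle $SM$. We call $f$ \emph{potential} if $f=\sigma\nabla h$ for a smooth symmetric $(m-1)$-tensor field $h$, where $\sigma$ is symmetrization. On $SM$ this reads $f=Xh$. For $m=0$ the only potential field is zero.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed surface without conjugate points and let $f$ be a smooth symmetric tensor field of order $m\geq0$. If $Xu=f$ for some $u\in C^\infty(SM)$, then $f$ is potential.
\end{theorem}

On an oriented surface a function on $SM$ has an angular Fourier series $u=\sum_{k\in\Z}u_k$. In higher genus we deduce theorem~\ref{thm:main} from the following estimate.

\begin{theorem}\label{thm:stability}
Let $(M,g)$ be a closed oriented surface of genus at least two without conjugate points. For all $m\geq0$ and $\tau\in(0,1)$ there are $s,C>0$ such that every $u\in C^\infty(SM)$ satisfies
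\[
\Big\lVert\sum_{\abs{k}\geq\max(m,1)}u_k\Big\rVert_{L^2}
\leq C\,\Big\lVert\sum_{\abs{k}>m}(Xu)_k\Big\rVert_{L^2}^{\tau}\,\norm{u}_{H^s}^{1-\tau}.
\]
\end{theorem}

The dynamical ingredient of the proof is of independent interest.

\begin{theorem}\label{thm:connect}
Let $(M,g)$ be as in theorem~\ref{thm:stability}. There is $C>0$ with the following property. For all $(x_1,v_1),(x_2,v_2)\in SM$ and $\epsilon\in(0,1]$ there is a geodesic from $x_1$ to $x_2$ of length at most $C\epsilon^{-2}$ whose initial and final velocities make angles less than $\epsilon$ with $v_1$ and $v_2$, respectively.
\end{theorem}

\begin{remark}
The assumption on conjugate points cannot be dropped. On the round sphere in $\R^3$ we have $Xv_3=-x_3$, so theorem~\ref{thm:main} fails there already for $m=0$.
\end{remark}

\begin{remark}
If $Xu=f$, then $f$ integrates to zero over all closed geodesics. For Anosov flows the converse is the smooth Liv\v{s}ic theorem \cite{LMM}. We do not prove a converse for general surfaces without conjugate points. Thus we make no new claim about the ray transform over closed geodesics: the existence of $u$ is a hypothesis of theorem~\ref{thm:main}.
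\end{remark}

\begin{remark}
The bound in theorem~\ref{thm:connect} has to be at least of order $\epsilon^{-1}$ if the surface contains a flat cylinder, as one sees by taking $v_1$ tangent to the core of the cylinder and $x_2$ outside the cylinder. We do not know the optimal exponent.
\end{remark}

The idea of the proof is to lower the degree of $f$ by multiplying $u$ with a flow invariant distribution which has only negative Fourier modes. On Anosov surfaces such distributions exist with any prescribed antiholomorphic one-form as their leading mode. We do not know this without hyperbolicity. Instead, we construct distributions of size $O(\lambda^2)$ which are invariant up to errors smaller than any power of $\lambda^{-1}$ in negative Sobolev spaces. The induction then has to tolerate such errors. Theorem~\ref{thm:connect} makes this possible, because its bound is polynomial in $\epsilon^{-1}$.

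\subsection{Related results}

On Anosov surfaces theorem~\ref{thm:main} is due to Dairbekov and Sharafutdinov \cite{DS} for $m\leq1$, to Paternain, Salo and Uhlmann \cite{PSU14} for $m=2$, and to Guillarmou \cite{Gu} for all $m$. In non-positive curvature it follows from energy identities, see \cite{CS,PSU15}. The closest result which allows positive curvature and does not assume hyperbolicity is \cite[Theorem 1.7]{PSU14}. It covers $m\leq3$ on surfaces of genus at least two without focal points. The surface of Burns \cite{Bu} has no conjugate points, has focal points and is not Anosov, so none of these results applies to it even for $m=2$.

Several of our tools come from this literature. Shifting the degree by a fibrewise holomorphic factor is the idea behind tensor tomography on simple surfaces \cite{PSU13}. From \cite{PSU14} we take the construction of invariant distributions by duality from the Pestov identity, and the use of Max Noether's theorem on a finite cover. The wave front sets of fibrewise holomorphic invariant distributions were analysed in \cite{Gu} and, on arbitrary closed oriented surfaces, by Bohr, Lefeuvre and Paternain \cite{BLP}. Lemma~\ref{lemma:product} adapts that analysis to distributions which are only almost invariant. Exactly invariant distributions are also central in the proof of marked length spectrum rigidity for Anosov surfaces \cite{GLP}.

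Topological transitivity of the geodesic flow in the setting of theorem~\ref{thm:connect} is classical, see Green \cite{Gr} and Eberlein \cite{Eb}. Our rate comes from a quantitative form of Green's divergence of geodesic rays, combined with the Morse lemma \cite{Mo}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects facts on Fourier modes and the Pestov identity and introduces our asymptotic notation. In section~\ref{sec:proof} we state two key lemmas and derive theorems~\ref{thm:main} and~\ref{thm:stability}. The two lemmas and theorem~\ref{thm:connect} are proved in section~\ref{sec:technical}, which uses only section~\ref{sec:prelim}. Section~\ref{sec:application} contains an application to deformations with conjugate geodesic flows.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $(M,g)$ is a closed oriented surface of genus at least two without conjugate points. Its Gaussian curvature is $K$ and its geodesic flow is $\varphi_t$. The standard facts recalled here can be found in \cite{PSU14,PSUbook}.

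\subsection{Angular Fourier series}

Let $V$ generate the rotations of the fibres of $SM$. Then
\begin{equation}\label{eq:commutators}
[X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV,
\end{equation}
where the first equation defines $X_\perp$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and the norm of $L^2(SM)$ with the Liouville measure. For $s\in\R$ the norm of $H^s=H^s(SM)$ is $\norm{u}_s=\norm{(1+\Delta)^{s/2}u}$, where $\Delta=-X^2-X_\perp^2-V^2$.

Every distribution on $SM$ is a sum $u=\sum_k u_k$ of modes with $Vu_k=iku_k$. The space of smooth functions of mode $k$ is denoted by $\Omega_k$, so $\Omega_0=C^\infty(M)$. Since $V$ commutes with $\Delta$, the projection to any set of modes has norm at most one on every $H^s$. The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ map $\Omega_k$ to $\Omega_{k\pm1}$ and satisfy $X=\eta_++\eta_-$ and $\eta_+^*=-\eta_-$. For $j\geq1$ we set
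\[
\Pi_ju=u_j+u_{j+2}+u_{j+4}+\cdots.
\]
Comparing modes gives
\begin{equation}\label{eq:tail}
X\Pi_ju=\eta_-u_j+\Pi_{j+1}Xu,\qquad \Pi_{j+1}X\Pi_ju=\Pi_{j+1}Xu.
\end{equation}

For $k\geq1$ the space $\Omega_k$ is the space of sections of the $k$th power of the canonical bundle, and $\eta_-$ is its Cauchy--Riemann operator. Thus $\hol_k=\Omega_k\cap\ker\eta_-$ is the finite-dimensional space of holomorphic $k$-differentials. Let $a^\natural$ be the orthogonal projection of $a$ to $\hol_k$. By ellipticity every $a\in H^s$ of mode $k$ satisfies
\begin{equation}\label{eq:hodge}
a=a^\natural+\eta_+h,\qquad \norm{h}_{s+1}\leq C_s\norm{a}_s,\qquad \norm{a-a^\natural}_s\leq C_s\norm{\eta_-a}_{s-1},
\end{equation}
where $h$ has mode $k-1$ and does not depend on $s$.

We fix closed geodesics $\gamma_1,\dots,\gamma_N$ whose classes generate $H_1(M;\Z)$. A holomorphic one-form with zero periods vanishes, so
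\begin{equation}\label{eq:periods}
b\mapsto\max_i\Big\lvert\int_{\gamma_i}b\,\Big\rvert\quad\text{is a norm on }\hol_1.
\end{equation}

\begin{lemma}[Max Noether, see {\cite[Chapter III]{FK}}]\label{lemma:noether}
If the Riemann surface $M$ is not hyperelliptic and $k\geq2$, then $\hol_k$ is spanned by the products $\beta q$ with $\beta\in\hol_1$ and $q\in\hol_{k-1}$.
\end{lemma}

\begin{remark}\label{remark:cover}
A connected cyclic triple cover of $M$ is not hyperelliptic. Indeed, if its genus is $\mathfrak g$, then $3$ divides $2\mathfrak g-2$. If it were hyperelliptic, the deck group would act freely on its $2\mathfrak g+2$ Weierstrass points, and $3$ would divide $4$.
\end{remark}

\subsection{The Pestov identity}

Define $Q(y,y')=(Xy,Xy')-(Ky,y')$ and $Q(y)=Q(y,y)$. The Pestov identity states that
\begin{equation}\label{eq:pestov}
\norm{VXu}^2=Q(Vu)+\norm{Xu}^2,\qquad u\in C^\infty(SM).
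\end{equation}
We have $Q\geq0$ on $C^\infty(SM)$. To see this, take a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. As there are no conjugate points, the index form of $t\mapsto\chi(t/T)y(\varphi_t(x,v))$ is non-negative. Its integral over $(x,v)\in SM$ is $TQ(y)+O(1)$, and we let $T\to\infty$.

\begin{lemma}\label{lemma:pestov}
Let $u\in C^\infty(SM)$. Then $\norm{Xu}\leq\norm{VXu}$. If $u=\Pi_2u$, then also
\begin{equation}\label{eq:curl}
\abs{(\eta_-u_2,\eta_+\psi)}\leq C\norm{V\Pi_3Xu}\,\norm{\psi}_1\qquad\text{for all }\psi\in\Omega_0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:pestov} and $Q\geq0$. For the second, write $Xu=a+G$ with $a=\eta_-u_2\in\Omega_1$ and $G=\Pi_3Xu$. Since $\norm{Va}=\norm{a}$, identity \eqref{eq:pestov} gives $Q(Vu)\leq\norm{VG}^2$. By \eqref{eq:commutators},
\[
(X^2+K)Vu=(XV+X_\perp)Xu.
\]
As $X_\perp=-i\eta_++i\eta_-$, the zero mode of the right side is $2i\eta_-a$. The Cauchy--Schwarz inequality for $Q$ now yields
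\[
2\abs{(a,\eta_+\psi)}=\abs{Q(Vu,\psi)}\leq Q(Vu)^{1/2}Q(\psi)^{1/2}\leq C\norm{VG}\,\norm{\psi}_1.\qedhere
\]
\end{proof}

\subsection{Moderate and negligible sequences}

Fix numbers $\lambda_n\geq1$ with $\lambda_n\to\infty$. We consider sequences of distributions on $SM$ indexed by $n$, and we suppress the index. Borrowing terminology from Colombeau's generalized functions \cite{Co}, we call such a sequence $d$
\begin{itemize}
\item \emph{moderate} if there is $A$ such that $\norm{d}_s=O(\lambda^A)$ for all $s$,
\item \emph{negligible} if $\norm{d}_s=O(\lambda^{-B})$ for all $s$ and $B$,
\item \emph{weakly negligible}, written $d\approx0$, if for every $B$ there is $s$ such that $\norm{d}_{-s}=O(\lambda^{-B})$.
\end{itemize}
The implied constants may depend on $s$ and $B$, but the exponent $A$ is independent of $s$. The three classes are preserved by differential operators, by complex conjugation and by operators which are bounded on every $H^s$. If $d\approx0$ and $q$ is a fixed smooth function, then $(d,q)=O(\lambda^{-B})$ for all $B$.

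\begin{lemma}\label{lemma:classes}
If $u$ is moderate and $d\approx0$, then $ud\approx0$. If $d$ is moderate and $d\approx0$, then $d$ is negligible.
\end{lemma}

\begin{proof}
For integers $s\geq0$ we have $\norm{ud}_{-s}\leq C_s\norm{u}_{s+2}\norm{d}_{-s}$, which gives the first claim. For the second, given $B$ choose $r$ with $\norm{d}_{-r}=O(\lambda^{-2B-A})$. Then $\norm{d}_s^2\leq\norm{d}_{-r}\norm{d}_{2s+r}=O(\lambda^{-2B})$ for every $s$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Besides theorem~\ref{thm:connect}, the proof rests on two lemmas. The first provides the almost invariant distributions.

\begin{lemma}\label{lemma:almost}
For each $\beta\in\hol_1$ there is a sequence $w$ in $H^{-2}$ such that
\[
w=\Pi_1w,\qquad\norm{w}_{-2}=O(\lambda^2),\qquad Xw\approx0,\qquad w_1-\beta\approx0.
\]
\end{lemma}

The second says that multiplication by $\bar w$ does not spoil the regularity of the positive modes.

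\begin{lemma}\label{lemma:product}
Let $u$ be moderate. Let $z$ be a sequence in $H^{-2}$ with only negative modes such that $\norm{z}_{-2}=O(\lambda^2)$ and $Xz\approx0$. Then for each $j\geq1$ there is a moderate sequence $U=\Pi_jU$ with $\Pi_j(uz)-U\approx0$.
\end{lemma}

Both are proved in section~\ref{sec:technical}. With them we can run the induction.

\begin{lemma}\label{lemma:induction}
Assume that $M$ is not hyperelliptic and let $j\geq1$. If $u=\Pi_ju$ is moderate and $\Pi_{j+1}Xu$ is negligible, then $u$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{eq:tail} we have $Xu=a+G$, where $a=\eta_-u_j\in\Omega_{j-1}$ is moderate and $G=\Pi_{j+1}Xu$ is negligible.

\smallskip
\emph{The case $j=1$.} Here $Va=0$, so lemma~\ref{lemma:pestov} gives $\norm{Xu}\leq\norm{VG}$. By lemma~\ref{lemma:classes} the sequence $Xu$ is negligible. Theorem~\ref{thm:connect} joins any two points of $SM$ by two arcs in fibres, each shorter than $\epsilon$, and an orbit segment of length at most $C\epsilon^{-2}$. Since $u$ has zero mean, it follows that
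\[
\norm{u}_{L^\infty}\leq2\epsilon\norm{Vu}_{L^\infty}+C\epsilon^{-2}\norm{Xu}_{L^\infty}.
\]
Taking $\epsilon=\lambda^{-B}$ with $B>0$ gives $\norm{u}_{L^\infty}=O(\lambda^{A-B})$, where $A$ is the exponent of $u$. As $B$ is arbitrary, $u$ is negligible by lemma~\ref{lemma:classes}.

\smallskip
\emph{The case $j=2$.} By \eqref{eq:curl} we have $\norm{\eta_-a}_{-1}\leq C\norm{VG}$. Hence $\eta_-a$ is negligible by lemma~\ref{lemma:classes}, and so is $a-a^\natural$ by \eqref{eq:hodge}. The integral of $Xu=a^\natural+(a-a^\natural)+G$ over each closed geodesic $\gamma_i$ is zero. Thus $a^\natural$ is negligible by \eqref{eq:periods}. We have shown that $Xu$ is negligible, and we conclude with theorem~\ref{thm:connect} as in the case $j=1$.

\smallskip
\emph{The case $j\geq3$.} Assume that the lemma holds for $j-1$ and $j-2$. Fix $\beta\in\hol_1$, take $w$ from lemma~\ref{lemma:almost} and put $z=\bar w$ and $p=uz$. We have $Gz\approx0$ because $G$ is negligible and $\norm{z}_{-2}=O(\lambda^2)$. We have $uXz\approx0$ by lemma~\ref{lemma:classes}. Therefore
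\begin{equation}\label{eq:Xp}
Xp-az=Gz+uXz\approx0.
\end{equation}
The modes of $az$ are at most $j-2$, so $\Pi_jXp\approx0$.

Lemma~\ref{lemma:product} gives a moderate $U=\Pi_{j-1}U$ with $\Pi_{j-1}p-U\approx0$. By \eqref{eq:tail} we get $\Pi_jXU\approx0$, so $\Pi_jXU$ is negligible by lemma~\ref{lemma:classes}. The case $j-1$ shows that $U$ is negligible. In particular $p_{j-1}\approx0$.

Now consider the mode $j-2$ of \eqref{eq:Xp}. It reads $\eta_+p_{j-3}+\eta_-p_{j-1}-az_{-1}\approx0$. Since $p_{j-1}\approx0$ and $z_{-1}-\bar\beta\approx0$, we obtain
\[
a\bar\beta-\eta_+p_{j-3}\approx0.
\]
Any $q\in\hol_{j-2}$ is orthogonal to the range of $\eta_+$. Hence $(a,\beta q)=(a\bar\beta,q)=O(\lambda^{-B})$ for all $B$. By lemma~\ref{lemma:noether} finitely many products $\beta q$ span $\hol_{j-1}$, so $a^\natural$ is negligible.

Finally, write $a=a^\natural+\eta_+h$ as in \eqref{eq:hodge}, with $h\in\Omega_{j-2}$ moderate. Then $u-h=\Pi_{j-2}(u-h)$ is moderate, and
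\[
\Pi_{j-1}X(u-h)=a^\natural+G
\]
is negligible. The case $j-2$ shows that $u-h$ is negligible. So is $u=\Pi_j(u-h)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:stability}]
Lifting to a finite cover multiplies all norms by the same constant. By remark~\ref{remark:cover} we may thus assume that $M$ is not hyperelliptic.

Fix $j\geq1$. We claim that there is an integer $n\geq1$ such that
\begin{equation}\label{eq:lower}
\norm{\Pi_{j+1}XU}\geq\big(n\norm{U}_n\big)^{-n}
\end{equation}
for all smooth $U=\Pi_jU$ with $\norm{U}=1$. Otherwise choose for each $n$ a function $U^{(n)}$ violating \eqref{eq:lower}, and put $\lambda_n=n\norm{U^{(n)}}_n\geq n$. For this choice of $\lambda$ the sequence $U^{(n)}$ is moderate with $A=1$, and $\norm{\Pi_{j+1}XU^{(n)}}\leq\lambda_n^{-n}$. By lemmas~\ref{lemma:classes} and~\ref{lemma:induction} the sequence $U^{(n)}$ is negligible, which contradicts $\norm{U^{(n)}}=1$.

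Let $\kappa=\tau^{-1}-1$ and choose $s\geq n$ with $n^2/s\leq\kappa$. If $\norm{U}=1$, then $\norm{U}_s\geq1$ and by interpolation $\norm{U}_n\leq\norm{U}_s^{n/s}$. Hence \eqref{eq:lower} and homogeneity give
\[
\norm{U}^{1+\kappa}\leq n^n\norm{\Pi_{j+1}XU}\,\norm{U}_s^\kappa
\]
for all smooth $U=\Pi_jU$. For $U=\Pi_ju$ this becomes, by \eqref{eq:tail},
\[
\norm{\Pi_ju}\leq C\norm{\Pi_{j+1}Xu}^\tau\norm{u}_s^{1-\tau}.
\]
Apply this to $u$ and to $\bar u$, with $j=\max(m,1)$ and with $j=\max(m,1)+1$. Adding the four estimates proves the theorem.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We may assume that $M$ is oriented, since a potential on the orientation cover can be averaged over the deck group. The exponential map at any point is a covering map, so $M$ is not a sphere.

Suppose that the genus is at least two. The modes of $f$ satisfy $\abs{k}\leq m$ and $k\equiv m\pmod 2$. By theorem~\ref{thm:stability} we have $u_k=0$ for $\abs{k}\geq\max(m,1)$. If $m=0$, then $f=Xu_0$ has no zero mode, so $f=0$. If $m\geq1$, let $h$ be the sum of the $u_k$ with $k\equiv m-1\pmod2$. Then $h$ is a symmetric $(m-1)$-tensor field, and $Xh=f$ by parity.

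If $M$ is a torus, then it is flat by Hopf's theorem \cite{Ho}. Fourier series in $x$ give $i(\xi\cdot v)\hat u(\xi,v)=\hat f(\xi,v)$. For $\xi\neq0$ the homogeneous polynomial $\hat f(\xi,\cdot)$ vanishes on the line $\xi\cdot v=0$, so it is divisible by $\xi\cdot v$. Thus $\hat u(\xi,\cdot)$ is the restriction of a homogeneous polynomial of degree $m-1$, and it is zero if $m=0$. Hence $h=u-\hat u(0,\cdot)$ is a potential for $f$.
\end{proof}

\section{Connecting geodesics and almost invariant distributions}\label{sec:technical}

\subsection{Quantitative transitivity}

Let $\widetilde M$ be the universal cover, with distance $d$ and deck group $\Gamma$. All its exponential maps are diffeomorphisms, so any two points $p,q$ are joined by a unique geodesic $[p,q]$, which is minimizing. For $(x,v)\in S\widetilde M$ define the open sector
\[
S(x,v,\epsilon)=\{\exp_x(tv'):t>0,\ \abs{v'}=1,\ \angle(v,v')<\epsilon\}.
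\]

\begin{lemma}\label{lemma:sector}
For each $R>0$ there is $C_R$ such that every sector $S(x,v,\epsilon)$ with $\epsilon\in(0,1]$ contains a ball $B(y,R)$ with $d(x,y)\leq C_R\epsilon^{-2}$.
\end{lemma}

\begin{proof}
Along a unit speed geodesic let $J$ and $Z$ solve $\ddot y+Ky=0$ with $J(0)=Z(-1)=0$ and $\dot J(0)=\dot Z(-1)=1$. There are no conjugate points, so $J>0$ on $(0,\infty)$ and $Z>0$ on $(-1,\infty)$. The Wronskian is constant, which gives $(Z/J)'=-Z(0)J^{-2}$. Therefore
\[
\int_1^\infty J^{-2}\,\der t\leq\frac{Z(1)}{Z(0)J(1)}\leq C_0,
\]
where $C_0$ does not depend on the geodesic because $SM$ is compact. By H\"older's inequality $T-1\leq C_0^{1/3}\big(\int_1^TJ\,\der t\big)^{2/3}$ for $T>1$. In polar coordinates at $x$ the area element is $J\,\der t\,\der\theta$. Hence the set $S(x,v,\epsilon)\cap B(x,T)$ has area at least
\begin{equation}\label{eq:area}
2\epsilon\,C_0^{-1/2}(T-1)^{3/2}.
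\end{equation}

The boundary of the sector consists of two rays. The points of $B(x,T)$ within distance $R$ of these rays are covered by at most $2(T+R+1)$ balls of radius $R+1$. The areas of such balls are bounded in terms of $R$. If $T=C_R\epsilon^{-2}$ and $C_R$ is large, their total area is less than \eqref{eq:area}. Then some $y\in S(x,v,\epsilon)\cap B(x,T)$ has distance greater than $R$ from the boundary of the sector. The connected set $B(y,R)$ lies in the sector.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:connect}]
Fix $o\in\widetilde M$. We first find a finite set $F\subset\Gamma$ and $R_0>0$ such that
\begin{equation}\label{eq:finite}
\text{for all }p,q\in\widetilde M\text{ there is }\gamma\in F\text{ with }d(o,[p,\gamma q])\leq R_0.
\end{equation}
A hyperbolic metric on $M$ identifies $\widetilde M$ with the Poincar\'e disc $\mathbb D$. The two lifted metrics are bi-Lipschitz equivalent. By the Morse lemma \cite{Mo} each segment $[p,q]$ is within bounded Hausdorff distance of the hyperbolic segment with the same endpoints. So it suffices to prove \eqref{eq:finite} for hyperbolic segments.

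The hyperbolic distance from $o$ to the segment from $p$ to $q$ is locally bounded on $\overline{\mathbb D}\times\overline{\mathbb D}$ away from the diagonal of $\partial\mathbb D$. No point of $\partial\mathbb D$ is fixed by all of $\Gamma$. Hence for each $(p,q)\in\overline{\mathbb D}\times\overline{\mathbb D}$ there is $\gamma$ such that $(p,\gamma q)$ is off that diagonal, and the same $\gamma$ works near $(p,q)$. Compactness gives \eqref{eq:finite}.

Put $R=R_0+\operatorname{diam}M+\max_{\gamma\in F}d(o,\gamma o)+1$. Lift the given vectors to $\widetilde M$, keeping the notation. By lemma~\ref{lemma:sector} the sectors $S_1=S(x_1,v_1,\epsilon)$ and $S_2=S(x_2,-v_2,\epsilon)$ contain balls $B(y_i,R)$ with $d(x_i,y_i)\leq C_R\epsilon^{-2}$. We choose the two lifts so that $d(o,y_i)\leq\operatorname{diam}M$.

By \eqref{eq:finite} there are $\gamma\in F$ and $z\in[x_1,\gamma x_2]$ with $d(o,z)\leq R_0$. The choice of $R$ gives
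\[
z\in B(y_1,R)\cap B(\gamma y_2,R)\subset S_1\cap\gamma S_2.
\]
Since geodesics between points are unique, $[x_1,\gamma x_2]$ leaves $x_1$ at an angle less than $\epsilon$ from $v_1$, and it arrives at $\gamma x_2$ at an angle less than $\epsilon$ from $\der\gamma(v_2)$. Its length is $d(x_1,z)+d(z,\gamma x_2)\leq2(C_R\epsilon^{-2}+R)$. Its projection to $M$ is the required geodesic.
\end{proof}

\subsection{Proofs of the key lemmas}

The invariant measures on the closed geodesics $\gamma_i$ can produce any holomorphic one-form in their first mode, but only together with an unwanted term $\eta_+\psi$. We remove the frequencies of this term up to $\lambda$.

\begin{proof}[Proof of lemma~\ref{lemma:almost}]
We first show that for each $\psi\in\Omega_0$ there is $y=y(\psi)\in H^{-1}$ with
\begin{equation}\label{eq:corrector}
y=\Pi_1y,\qquad y_1=\eta_+\psi,\qquad Xy=\eta_-\eta_+\psi,\qquad\norm{y}_{-1}\leq C\norm{\psi}_1.
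\end{equation}
Let $\phi$ range over smooth functions with $\phi=\Pi_2\phi$. By \eqref{eq:curl} the map
\[
V\Pi_3X\phi\mapsto-(\eta_-\phi_2,\eta_+\psi)
\]
is a well-defined linear functional on a subspace of $\Pi_3L^2$, with norm at most $C\norm{\psi}_1$. It is the inner product with some $y'\in\Pi_3L^2$ satisfying $\norm{y'}\leq C\norm{\psi}_1$. Put $y=\eta_+\psi-Vy'$. Then
\[
(X\phi,y)=(\eta_-\phi_2,\eta_+\psi)+(V\Pi_3X\phi,y')=0
\]
for all such $\phi$. This means that $\Pi_2Xy=0$, and \eqref{eq:corrector} follows from \eqref{eq:tail}.

Let $\delta_i$ be the arc length measure on the periodic orbit of $\gamma_i$ in $SM$. Then $X\delta_i=0$, and $\delta_i\in H^{-2}$ by Sobolev embedding. An element of $\hol_1$ orthogonal to all $(\delta_i)_1^\natural$ has zero periods. By \eqref{eq:periods} the $(\delta_i)_1^\natural$ therefore span $\hol_1$. Choose a linear combination $\nu$ of the $\delta_i$ with $\nu_1^\natural=\beta$. By \eqref{eq:hodge} and \eqref{eq:tail},
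\[
\nu_1=\beta+\eta_+\psi,\qquad X\Pi_1\nu=\eta_-\eta_+\psi
\]
for some $\psi\in H^{-1}(M)$.

Let $\psi^\lambda\in\Omega_0$ be the spectral projection of $\psi$ to the eigenvalues of $1+\Delta$ which are at most $\lambda^2$. Then $\norm{\psi^\lambda}_1=O(\lambda^2)$, and $\norm{\psi-\psi^\lambda}_{-s}=O(\lambda^{1-s})$ for $s\geq1$. In particular $\psi-\psi^\lambda\approx0$. Define $w=\Pi_1\nu-y(\psi^\lambda)$. Then $w=\Pi_1w$ and $\norm{w}_{-2}=O(\lambda^2)$, while
\[
w_1-\beta=\eta_+(\psi-\psi^\lambda)\approx0,\qquad Xw=\eta_-\eta_+(\psi-\psi^\lambda)\approx0.\qedhere
\]
\end{proof}

For the second lemma we use the basic calculus of wave front sets and pseudodifferential operators \cite[Chapters 8 and 18]{Hor}. We need two facts about a distribution $d$ on $SM$ (compare \cite[Lemma 3.10]{Gu}).
\begin{enumerate}
\item[(i)] If $d$ has only negative modes, then $\operatorname{WF}(d)\subset\{\xi(V)\leq0\}$.
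\item[(ii)] If $\operatorname{WF}(d)\subset\{\xi(V)<0\}$, then $\Pi_jd$ is smooth for all $j\geq1$.
\end{enumerate}
To check them, multiply $d$ by a cutoff function on $M$ and use coordinates $(x,\theta)\in\R^2\times S^1$ with $V=\partial_\theta$. The cutoff commutes with the projections to modes, and the Fourier transform is a function of $(\zeta,k)\in\R^2\times\Z$. In (i) it is supported in $\{k<0\}$. In (ii) it decays rapidly on the closed cone $\{k\geq0\}$, by compactness.

\begin{proof}[Proof of lemma~\ref{lemma:product}]
Let $\Phi_t\xi=\xi\circ(\der\varphi_t)^{-1}$ be the lift of the flow to $T^*SM$. The open conic sets
\[
\{\xi(V)<0\},\qquad\{\xi(X)\neq0\},\qquad\{(\Phi_t\xi)(V)>0\}\quad(t\in\R)
\]
cover $T^*SM\setminus0$. Indeed, if $\xi\neq0$ and $\xi(X)=\xi(V)=0$, then
\[
\frac{\der}{\der t}(\Phi_t\xi)(V)\Big|_{t=0}=\xi([X,V])=\xi(X_\perp)\neq0,
\]
so $(\Phi_t\xi)(V)>0$ for some small $t$. Take a finite microlocal partition of unity $\operatorname{Id}=P_-+P_0+\sum_{i\geq1}P_i$ by operators of order zero. Here $P_-$ is microsupported in the first set, $P_0$ in the second, and $P_i$ in the third with $t=t_i$. Since $X$ is elliptic on the second set, there is an operator $E$ of order $-1$ such that $P_0-EX$ is smoothing. Define
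\[
\mathcal R=E-\sum_{i\geq1}P_i\int_0^{t_i}\varphi_t^*\,\der t,\qquad
\mathcal S=P_-+(P_0-EX)+\sum_{i\geq1}P_i\varphi_{t_i}^*.
\]
Both operators are bounded on every $H^s$. Since $\int_0^{t_i}\varphi_t^*X\,\der t=\varphi_{t_i}^*-\operatorname{Id}$, we have $\operatorname{Id}=\mathcal RX+\mathcal S$. Put $U=\Pi_j(u\,\mathcal Sz)$. By lemma~\ref{lemma:classes},
\[
\Pi_j(uz)-U=\Pi_j(u\,\mathcal RXz)\approx0.
\]

It remains to show that $U$ is moderate. Let $H^{-2}_-$ be the closed subspace of $H^{-2}$ of distributions with only negative modes, and let $d\in H^{-2}_-$. By (i) the wave front set of $\varphi_{t_i}^*d$ lies in $\{(\Phi_{t_i}\xi)(V)\leq0\}$, so $P_i\varphi_{t_i}^*d$ is smooth. Thus $\operatorname{WF}(\mathcal Sd)\subset\{\xi(V)<0\}$. By (ii) the distribution $\Pi_j(\phi\,\mathcal Sd)$ is smooth for every $\phi\in C^\infty(SM)$.

The bilinear map $(\phi,d)\mapsto\Pi_j(\phi\,\mathcal Sd)$ is continuous from $C^\infty(SM)\times H^{-2}_-$ to $H^{-2}$, and it takes values in every $H^s$. As a map to $H^s$ it is separately continuous by the closed graph theorem, and hence continuous by the Banach--Steinhaus theorem. So for each $s$ there are $s'$ and $C_s$ with
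\[
\norm{U}_s\leq C_s\norm{u}_{s'}\norm{z}_{-2}=O(\lambda^{A+2}),
\]
where $A$ is the exponent of $u$. Since $A$ does not depend on $s'$, the sequence $U$ is moderate.
\end{proof}

\section{Deformations with conjugate geodesic flows}\label{sec:application}

The transport equation appears, together with a smooth solution, when one linearizes a conjugacy of geodesic flows. Let $F_s$ be a smooth family of Finsler norms on $M$ such that $F_0$ is the norm of $g$. We call the family \emph{dynamically trivial} if there is a smooth family of diffeomorphisms $\Psi_s$ from $SM$ to the unit sphere bundle of $F_s$, with $\Psi_0=\operatorname{Id}$, which conjugate the geodesic flows.

\begin{corollary}
Let $(M,g)$ be a closed surface without conjugate points and let $F_s$ be dynamically trivial. If the restriction of $\partial_sF_s|_{s=0}$ to $SM$ is a symmetric tensor field $f$ of some order, then $f$ is potential.
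\end{corollary}

\begin{proof}
Identify the unit sphere bundle of $F_s$ with $SM$ through the Legendre transform and radial projection in $T^*M$. The geodesic flow of $F_s$ becomes the Reeb flow of $\rho_s\alpha$. Here $\alpha$ is the contact form of $g$ and $\rho_s(x,v)=1/F_s^*(x,v^\flat)$, with $F_s^*$ the dual norm. We have $\rho_0=1$. Since $\partial_sF_s^*(x,v^\flat)=-\partial_sF_s(x,v)$ at $s=0$, we also have $\partial_s\rho_s|_{s=0}=f$.

The conjugacy gives $(\Psi_s^*(\rho_s\alpha))(X)=1$. Let $Y=\partial_s\Psi_s|_{s=0}$. Differentiating at $s=0$ and using $\der\alpha(X,\cdot)=0$, we get
\[
0=f+(\mathcal L_Y\alpha)(X)=f+X(\alpha(Y)).
\]
Theorem~\ref{thm:main} applies with $u=-\alpha(Y)$.
\end{proof}

For a family of Riemannian metrics $g_s$ the tensor is $f=\frac12\partial_sg_s|_{s=0}$, and the corollary says that the first variation is a Lie derivative of $g$. Tensors of higher order come from anisotropic perturbations such as $F_s(v)^4=\abs{v}_g^4+4s\,f(v,v,v,v)$.

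\end{document}
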